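\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbf N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Derived length and exponent of a finite group]{On the derived length and exponent of a finite group admitting a Frobenius group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $FH$ be a Frobenius group with kernel $F$ and complement $H$. Suppose that $FH$ acts on a finite group $G$ so that $GF$ is a Frobenius group with kernel $G$, and that $C_G(H)$ has derived length $d$ and exponent $e$. We show that the derived length of $G$ is at most a number $k$ depending only on $d$ and $|H|$, and that the exponent of $G$ divides $e^k$. This solves Problem 18.66 of the Kourovka Notebook, and solves Mazurov's Problem 17.72(b) for centralizers of any given derived length. We also show that the Frobenius group of order 12 acts on 3-groups $G$ of arbitrarily large exponent with $C_G(F)=1$ and $C_G(H)$ elementary abelian. This answers Problem 18.67 in the negative.
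\end{abstract}
\maketitle

\section{Introduction}

Let $FH$ be a finite Frobenius group with kernel $F$ and complement $H$, acting by automorphisms on a finite group $G$. When the fixed-point subgroup $C_G(F)$ is trivial, the structure of $G$ is expected to be close to that of $C_G(H)$. The basic case is that of a \emph{double Frobenius group} $GFH$, in which $C_G(a)=1$ for every nontrivial $a\in F$. In Problem 17.72 of the Kourovka Notebook \cite{kour} Mazurov asked whether in this case (a) the nilpotency class and (b) the exponent of $G$ are bounded in terms of $|H|$ and the corresponding parameter of $C_G(H)$. The point of both questions is that the bound must not involve $|F|$. Part (a) was settled by Makarenko and Shumyatsky \cite{mash}, after Khukhro \cite{khu08} had dealt with abelian centralizers.

\begin{theorem}\label{class}
If $GFH$ is a double Frobenius group, then the nilpotency class of $G$ is bounded in terms of $|H|$ and the class of $C_G(H)$.
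\end{theorem}

Khukhro, Makarenko and Shumyatsky \cite{kms} extended this to all cyclic kernels with $C_G(F)=1$. On the exponent they obtained a bound that does involve $|F|$.

\begin{theorem}\label{cyclic}
If $F$ is cyclic and $C_G(F)=1$, then the exponent of $G$ is bounded in terms of $|FH|$ and the exponent of $C_G(H)$.
\end{theorem}

The same authors posed two further problems. Problem 18.66 in \cite{kour} asks whether Theorem \ref{class} holds for the derived length in place of the class. The closest result known to us is due to Makarenko \cite{mak} and concerns Lie algebras. She bounded the derived length of a Lie algebra $L$ with $C_L(F)=0$ when $F$ is cyclic, $|H|=2$ and $C_L(H)$ is metabelian. Our main theorem solves Problem 18.66.

\begin{theorem}\label{main1}
Let $GFH$ be a double Frobenius group in which $C_G(H)$ has derived length $d$. Then $G$ has a characteristic series of length $d$ whose factors are nilpotent of class bounded in terms of $d$ and $|H|$. In particular, the derived length of $G$ is at most a number $k=k(d,|H|)$.
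\end{theorem}

As a consequence we get a bound for the exponent that is independent of $|F|$.

\begin{theorem}\label{main2}
Under the hypothesis of Theorem \ref{main1}, let $C_G(H)$ have exponent $e$. Then the exponent of $G$ divides $e^{k(d,|H|)}$.
\end{theorem}

Thus part (b) of Mazurov's problem has a positive answer for centralizers of any given derived length. This is not a complete solution, because finite groups of a fixed exponent can have arbitrarily large derived length \cite{raz}. A counterexample would have to use such groups as centralizers.

The second question, Problem 18.67, is whether the word ``cyclic'' can be removed from Theorem \ref{cyclic}. Shumyatsky \cite{twelve} proved that it can when $FH$ has order 12 and $(|G|,|FH|)=1$. Romano and Shumyatsky \cite{rosh} then bounded the exponent of a group acted on by $S_4$ with fixed-point-free normal four-subgroup, in terms of the exponent of the centralizer of a transposition. Their result needs no coprimeness assumption. It turns out that the one in \cite{twelve} does, so that Problem 18.67 has a negative answer.

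\begin{theorem}\label{main3}
Let $FH$ be the Frobenius group of order 12. There are finite 3-groups $G$ of arbitrarily large exponent and derived length on which $FH$ acts so that $C_G(F)=1$ and $C_G(H)$ is elementary abelian.
\end{theorem}

Theorem \ref{main1} will be deduced from the next result, in which nothing is assumed about $C_G(H)$. Given $m$, put $\Gamma_0=G$ and $\Gamma_{i+1}=\gamma_m(\Gamma_i)$.

\begin{theorem}\label{main4}
For all positive integers $d,q$ there is a number $m=m(d,q)$ with the following property. If $GFH$ is a double Frobenius group with $|H|=q$, then the subgroup generated by the $F$-conjugates of the $d$th derived group of $C_G(H)$ contains $\Gamma_d$.
\end{theorem}

The proof has two parts. The first concerns a Lie algebra $L$, graded by the eigenspaces of $F$ as in \cite{khu08,mash,kms}. We show that a linear functional which involves few eigenvalues and vanishes on $[C_L(H),C_L(H)]$ vanishes on all fixed points of $H$ in a certain term of the lower central series. This statement can be iterated along the derived series. The second part is the passage to groups. The associated Lie ring of $G$ is of no use here, since its derived length can be much smaller than that of $G$. Instead we construct a finite set of multilinear commutators inside which all the required rearrangements can be carried out, and we attach Lie algebras to these commutators. The solution of the Restricted Burnside Problem is not needed.

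It would be interesting to know whether Theorem \ref{main1} holds for every cyclic kernel with $C_G(F)=1$.

A quantity is called $(a,b)$-bounded if it has an upper bound depending only on $a$ and $b$.

\section{A criterion of vanishing for Lie algebras}

In this section $FH$ is a Frobenius group whose kernel $F=\langle f\rangle$ has prime order $n$. The complement $H=\langle h\rangle$ is then cyclic, of order $q$ say. Let $\K$ be an algebraically closed field of characteristic different from $n$, and let $\omega\in\K$ be a primitive $n$th root of unity. The characteristic is allowed to divide $q$. All vector spaces are finite-dimensional over $\K$.

A $\K F$-module $V$ is graded by the components $V_a=\{v:vf=\omega^av\}$, where $a\in\mathbb Z/n\mathbb Z$. We write $|v|$ for the number of nonzero homogeneous components of $v\in V$. For a functional $\phi\in V^*$, the number $|\phi|$ is the number of those $a$ for which $\phi(V_a)\ne0$. Applying an $F$-homomorphism does not increase $|v|$, and composing with one does not increase $|\phi|$. If $[\,,]$ is an $F$-equivariant bilinear map, then
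\begin{equation}\label{supp}
|[u,v]|\le|u||v|,\qquad |\phi([\,\cdot\,,v])|\le|\phi||v|,\qquad |\phi([u,\,\cdot\,])|\le|\phi||u|.
\end{equation}

There is an integer $r$ of multiplicative order $q$ modulo $n$ such that $V_ah=V_{ra}$ in every $\K FH$-module $V$. Put $\tr v=v+vh+\dots+vh^{q-1}$. If $V_0=0$, then $H$ permutes the nonzero components freely. In this case
\begin{equation}\label{trace}
C_V(H)=\tr V,\ \text{ and $C_V(H)$ is spanned by vectors $v$ with $|v|\le q$.}
\end{equation}

The goal of the section is the following proposition.

\begin{proposition}\label{lie}
For every $s$ there is a positive integer $c=c(q,s)$ with the following property. Let $FH$ act on a Lie algebra $L$ with $C_L(F)=0$, and let $\phi\in L^*$ satisfy $|\phi|\le s$. If $\phi$ vanishes on $[C_L(H),C_L(H)]$, then it vanishes on $C_L(H)\cap\gamma_{c+1}(L)$.
\end{proposition}

We will use a generalization of Higman's theorem \cite{hi} due to Khukhro. It is a special case of the main result of \cite{khu08}.

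\begin{theorem}\label{few}
Let $n$ be a prime and $L$ a $(\mathbb Z/n\mathbb Z)$-graded Lie ring with $L_0=0$. If $L$ has at most $\nu$ nonzero components, then $L$ is nilpotent of $\nu$-bounded class.
\end{theorem}

The first of our two lemmas is a standard application of the box principle.

\begin{lemma}\label{poly}
Let $\chi(t)$ and $\psi(t)$ be nontrivial linear combinations of at most $s$ and at most $q$ of the monomials $t^a$, $a\in\mathbb Z/n\mathbb Z$, respectively. If $n>4^{s+q}$, then $\chi(t)\psi(t)\ne0$ for some $t\in\langle\omega\rangle$.
\end{lemma}
\begin{proof}
By the box principle there is $u\not\equiv0\pmod n$ such that, for every exponent $a$ occurring in $\chi$ or $\psi$, the number $ua$ is congruent to an integer of absolute value less than $n/4$. After replacing $t$ by $t^u$, we can regard $\chi\psi$ as a nonzero Laurent polynomial with exponents strictly between $-n/2$ and $n/2$. It has fewer than $n$ nonzero roots.
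\end{proof}

\begin{lemma}\label{module}
Let $FH$ act on a Lie algebra $L$ with $C_L(F)=0$. Let $Y$ be a graded right $L$-module generated by the homogeneous components of a vector $w$ such that $|w|\le s$ and $wC_L(H)=0$. If $n>4^{s+q}$, then $Y$ has at most $s(qs^2+1)^s$ nonzero components.
\end{lemma}
\begin{proof}
Write $w=\sum_{b\in D}w_b$ with $w_b\in Y_b$ and $|D|\le s$, and let $W$ be the span of the $w_b$. Let $Y^{(j)}$ be the span of the products $vx_1\cdots x_i$ with $v\in W$, $x_1,\dots,x_i\in L$ and $0\le i\le j$. Put $\bar Y=\bigoplus_{j\ge0}Y^{(j)}/Y^{(j-1)}$, where $Y^{(-1)}=0$. The elements of $L$ induce commuting operators on $\bar Y$, each raising $j$ by one, and $W$ generates $\bar Y$ under these operators. Moreover, $\bar Y_a\neq0$ if and only if $Y_a\ne0$.

We begin with a comparison of components of the kind used in \cite{khu08}. Let $A$ be the set of those $a$ for which $(1-r^i)a\in D-D$ for some $i$ with $1\le i<q$. Then $|A|\le qs^2$. If $x\in L_a$ with $a\notin A$ and $b\in D$, then $w_bx$ is the only term of degree $a+b$ in the expansion of $w(\tr x)=0$. Hence $Wx=0$, and $x$ acts as zero on $\bar Y$. It remains to show that $WL^s=0$ in $\bar Y$. Indeed, $\bar Y$ will then be spanned by the products $w_bx_1\cdots x_j$ in which $j<s$ and the $x_i$ are homogeneous with degrees in $A$.

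For $t=\omega^j$ put $w(t)=wf^j=\sum_b t^bw_b$ and $C_t=C_L(H)f^j$. Thus $w(t)C_t=0$. Let $g$ be a product, possibly empty, of operators from $L$ on $\bar Y$, and suppose that $Wg\ne0$. Choose $\lambda\in\bar Y^*$ with $\lambda(Wg)\ne0$ and set
$$\chi(t)=\lambda(w(t)g)=\sum_{b\in D}\lambda(w_bg)t^b.$$
We claim that the subspaces $C_t$ with $\chi(t)\ne0$ span $L$. Otherwise some nonzero $\mu\in L^*$ vanishes on all of them. Choose a homogeneous element $x\in L_a$ with $\mu(x)\ne0$. Then $a\ne0$, so the exponents in
$$\psi(t)=\mu((\tr x)f^j)=\sum_{i=0}^{q-1}\mu(xh^i)t^{r^ia}$$
are distinct modulo $n$. Since $(\tr x)f^j\in C_t$, we have $\chi(t)\psi(t)=0$ for all $t\in\langle\omega\rangle$. This contradicts Lemma \ref{poly}, and the claim follows.

If $\chi(t)\ne0$ and $y\in C_t$, then $w(t)g\ne0$ while $w(t)gy=w(t)yg=0$. Therefore $L$ is spanned by elements $y$ such that $\dim Wgy<\dim Wg$. Induction on $l$ now shows that $WgL^l=0$ whenever $\dim Wg\le l$. In particular $WL^s=0$.
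\end{proof}

\begin{proof}[Proof of Proposition \ref{lie}]
Put $s'=qs$ and $\nu=s'(q{s'}^2+1)^{s'}$. If $n\le\max\{4^{s'+q},\nu\}$, then $L$ is nilpotent of $(q,s)$-bounded class by Theorem \ref{few}, and there is nothing more to prove. Assume that $n$ is larger.

Regard $L^*$ as a graded right $L$-module by the rule $(\lambda y)(x)=-\lambda([x,y])$, and put $w=\phi\circ\tr$. Then $|w|\le s'$. For $x\in L$ and $y\in C_L(H)$ we have $w([x,y])=\phi([\tr x,y])=0$, so $wC_L(H)=0$. By Lemma \ref{module} the submodule $Y$ generated by the components of $w$ has at most $\nu$ nonzero components. Hence the image $\bar L$ of $L$ in its action on $Y$ is a graded algebra with at most $\nu^2$ nonzero components, and $\bar L_0=0$.

Since $n>\nu$, we can shift the grading of $Y$ by a constant so that $Y_0=0$. Theorem \ref{few} now applies to the semidirect sum of $\bar L$ and the abelian ideal $Y$. We obtain $YL^c=0$ for some $(q,s)$-bounded $c$. Thus $w$ vanishes on $\gamma_{c+1}(L)$. This means that $\phi$ vanishes on $\tr\gamma_{c+1}(L)$, which equals $C_L(H)\cap\gamma_{c+1}(L)$ by \eqref{trace}.
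\end{proof}

\section{Associating Lie algebras to commutators}

The following facts hold for an arbitrary Frobenius group and need no coprimeness assumption. They are Lemma 2.2, Theorem 2.3 and Lemma 2.4 in \cite{kms}; see also \cite{khu10}.

\begin{lemma}\label{cover}
Let a Frobenius group $FH$ act on a finite group $G$ with $C_G(F)=1$, and let $N$ be an $FH$-invariant normal subgroup of $G$. Then $C_{G/N}(F)=1$ and $C_{G/N}(H)=C_G(H)N/N$. Moreover, $G$ is generated by the $F$-conjugates of $C_G(H)$.
\end{lemma}

For the rest of the section $FH$ is as in Section 2 and acts on a finite $p$-group $G$, where $p\ne n$ and $C_G(F)=1$. We put $C=C_G(H)$ and take for $\K$ the algebraic closure of $\mathbb F_p$.

A \emph{commutator on} a finite set $J$ of variables is a commutator, with any arrangement of brackets, in which each variable from $J$ occurs exactly once. Let $\N=(N_x)$ be a system of normal subgroups of $G$, one for each variable. Substituting $N_x$ for $x$ in a commutator $\tau$ we obtain a normal subgroup $\tau(\N)$. For a nonempty set $\Omega$ of commutators on $J$ put $\Omega(\N)=\prod_{\tau\in\Omega}\tau(\N)$. If $\Omega'$ is another such set, we write $\Omega\preceq\Omega'$ to mean that $\Omega(\N)\le\Omega'(\N)$ for \emph{every} system $\N$. For sets $\Omega_1,\Omega_2$ of commutators on two disjoint sets of variables, put
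$$[\Omega_1,\Omega_2]=\{[\tau_1,\tau_2]:\tau_1\in\Omega_1,\ \tau_2\in\Omega_2\}.$$
Then $[\Omega_1,\Omega_2](\N)=[\Omega_1(\N),\Omega_2(\N)]$. By the Three Subgroup Lemma, any normal subgroups $A,A',B,B'$ satisfy
\begin{align}
[[A,A'],B]&\le[[A,B],A']\,[A,[A',B]],\label{three1}\\
[A,[B,B']]&\le[[A,B],B']\,[[A,B'],B].\label{three2}
\end{align}

Now fix a system $\N$ of $FH$-invariant normal subgroups. Let $\N^x$ be obtained from $\N$ by replacing $N_x$ with $[N_x,G]$, and put $\Omega^+=\prod_{x\in J}\Omega(\N^x)$. Repeated use of \eqref{three1} gives $[\Omega(\N),G]\le\Omega^+$. So $\Omega(\N)/\Omega^+$ is a central section of $G$, and we can form the $\K FH$-module
$$V(\Omega)=\big(\Omega(\N)/\Omega^+\big)\otimes_{\mathbb Z}\K.$$
By Lemma \ref{cover} we have $V(\Omega)_0=0$. We abbreviate $C_{V(\Omega)}(H)$ to $V(\Omega)^H$. Let $\Delta_i(\Omega)$ be the set of those $v\in V(\Omega)$ that satisfy $|v|\le q^{2^i}$ and lie in the $\K$-span of the image of $C^{(i)}\cap\Omega(\N)$.

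\begin{lemma}\label{sections}
\begin{enumerate}
\item[(a)] If $\Omega\preceq\Omega'$, then inclusion induces an $FH$-homomorphism $V(\Omega)\to V(\Omega')$. It takes $\Delta_i(\Omega)$ into $\Delta_i(\Omega')$.
\item[(b)] The images of the spaces $V(\tau)$, $\tau\in\Omega$, span $V(\Omega)$, and the images of the spaces $V(\tau)^H$ span $V(\Omega)^H$.
\item[(c)] The set $\Delta_0(\Omega)$ spans $V(\Omega)^H$.
\item[(d)] Commutation in $G$ induces an $FH$-equivariant bilinear map
$$V(\Omega_1)\times V(\Omega_2)\to V([\Omega_1,\Omega_2]).$$
Its values span the target, and it takes $\Delta_i(\Omega_1)\times\Delta_i(\Omega_2)$ into $\Delta_{i+1}([\Omega_1,\Omega_2])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying the relation $\Omega\preceq\Omega'$ to the systems $\N^x$ we get $\Omega^+\le\Omega'^+$, and (a) follows. The first assertion of (b) is clear, and the second follows from it by \eqref{trace}. Next, $V(\Omega)$ is obtained by extension of scalars from the $\mathbb F_pFH$-module $\Omega(\N)/\Omega^+\Omega(\N)^p$. By Lemma \ref{cover} the image of $C\cap\Omega(\N)$ therefore spans $V(\Omega)^H$, and \eqref{trace} gives (c).

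In (d), both $[\Omega_1^+,\Omega_2(\N)]$ and $[\Omega_1(\N),\Omega_2^+]$ lie in $[\Omega_1,\Omega_2]^+$. Hence the map is well defined. It is bilinear because its values lie in a central section. The last assertion follows from \eqref{supp}.
\end{proof}

The maps in (a) and (d) are induced by inclusion and commutation in $G$, so they are compatible with one another. We will omit the maps in (a) from the notation. In particular, a functional on $V(\Omega')$ will be evaluated on $V(\Omega)$ whenever $\Omega\preceq\Omega'$.

Let $\tau_1,\dots,\tau_l$ be commutators on pairwise disjoint sets. For a nonempty subset $T$ of $I=\{1,\dots,l\}$, let $\Lambda_T$ be the set of all commutators in the $\tau_i$, $i\in T$, in which each of these occurs exactly once. Put
$$L(\tau_1,\dots,\tau_l)=\bigoplus_{\emptyset\ne T\subseteq I}V(\Lambda_T).$$
If $T$ and $T'$ are disjoint, then $[\Lambda_T,\Lambda_{T'}]\subseteq\Lambda_{T\cup T'}$, and Lemma \ref{sections} provides a product $V(\Lambda_T)\times V(\Lambda_{T'})\to V(\Lambda_{T\cup T'})$. If they are not disjoint, we define the product to be zero.

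\begin{lemma}\label{algebra}
With this product, $L=L(\tau_1,\dots,\tau_l)$ is a Lie algebra on which $FH$ acts with $C_L(F)=0$. Moreover, $V(\Lambda_I)\le\gamma_l(L)$.
\end{lemma}
\begin{proof}
The product is alternating, since it is zero on each summand and $[a,b]=[b,a]^{-1}$ in $G$. For three pairwise disjoint subsets of $I$, the Jacobi identity is the Hall--Witt identity read in a central section. For any other three subsets all its terms are zero. The last assertion follows from parts (b) and (d) of Lemma \ref{sections}.
\end{proof}

\section{Proof of Theorem \ref{main4}}

We keep the notation of Section 3. Fix $d\ge1$, let $c=c(q,q^{2^d})$ be given by Proposition \ref{lie}, and put
$$M=2^dc,\qquad b_i=(2^i-1)c\quad(0\le i\le d).$$
Thus $b_0=0$ and $b_{i+1}=2b_i+c$.

Proposition \ref{lie} will be applied along $d$ steps of the derived series. Each application involves all rearrangements of at least $c+1$ subcommutators. We therefore need a set of commutators that allows such rearrangements, and continues to allow them inside the subcommutators produced. We describe it in terms of forests.

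Let $X$ be the disjoint union of sets of variables $X_0,\dots,X_d$, where $|X_d|=1$ and $|X_{j-1}|=M|X_j|^2$. The variables in $X_j$ are said to have \emph{level} $j$. The level of a nonempty set $J\subseteq X$ is the greatest level of its elements. The elements of that level are the \emph{roots} of $J$, and the set of the remaining elements is denoted by $J^\circ$. A \emph{forest} on $J$ is a map $\pi:J^\circ\to J$ that raises levels by exactly one. The elements of $\pi^{-1}(x)$ are the \emph{children} of $x$.

Given a forest and an ordering of the children of each element, define the \emph{block} $\hat x$ recursively as the left-normed commutator
$$\hat x=[x,\hat z_1,\dots,\hat z_e],$$
where $z_1,\dots,z_e$ are the children of $x$. If $x$ has no children, then $\hat x=x$. Let $\Omega(\pi)$ be the set of all commutators in the blocks of the roots of $J$, each such block occurring once, for all orderings of the children. These are commutators on $J$. For a nonempty set $\cP$ of forests on $J$ put $\Omega(\cP)=\bigcup_{\pi\in\cP}\Omega(\pi)$. We write $V(\cP)$ and $\Delta_i(\cP)$ for $V(\Omega(\cP))$ and $\Delta_i(\Omega(\cP))$.

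Let $J_1,J_2$ be disjoint sets whose levels differ by at most one, and let $\pi_1,\pi_2$ be forests on them. Denote by $\pi_1*\pi_2$ the set of all forests on $J_1\cup J_2$ extending both $\pi_1$ and $\pi_2$. If the levels are equal, there is just one such forest. Otherwise, the roots of the lower set are to be mapped arbitrarily to roots of the higher one. For sets of forests, $\cP_1*\cP_2$ is the union of the sets $\pi_1*\pi_2$ with $\pi_1\in\cP_1$ and $\pi_2\in\cP_2$.

\begin{lemma}\label{star} $[\Omega(\cP_1),\Omega(\cP_2)]\preceq\Omega(\cP_1*\cP_2)$.
\end{lemma}
\begin{proof}
If the levels are equal, the left-hand side is a subset of the right-hand side. Otherwise we may assume that $J_2$ has the lower level. Let $\sigma\in\Omega(\cP_1)$ and $\tau\in\Omega(\cP_2)$. By \eqref{three2}, $[\sigma,\tau]$ can be replaced by the set of commutators $[\sigma,\hat z_1,\dots,\hat z_e]$, where $\hat z_1,\dots,\hat z_e$ are the root blocks of $\tau$ taken in any order. By \eqref{three1}, $[\sigma,\hat z_1]$ can be replaced by the set of commutators obtained from $\sigma$ by changing one root block $\hat x$ to $[\hat x,\hat z_1]$. This change makes $z_1$ the last child of $x$. Now treat $\hat z_2,\dots,\hat z_e$ in the same way.
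\end{proof}

Call a forest $\pi$ on $X$ \emph{admissible} if
\begin{equation}\label{adm}
|\pi^{-1}(S)|\ge M|S|^2\qquad\text{for all } S\subseteq X_j,\ 1\le j\le d.
\end{equation}
We will need two kinds of sets of forests on a subset $J$ of $X$.

A \emph{$b$-cell} is a nonempty set of forests on $J$ that all agree outside some set of at most $b$ variables.

A \emph{$b$-family} is a nonempty set $\cP$ of forests on $J$ of the form
$$\cP=\{\pi:\ \pi\cup\rho\text{ is admissible for every }\rho\in\cR\}.$$
Here $\cR$ is a nonempty set of maps $X^\circ\setminus J^\circ\to X$ raising levels by one, and we require that there be a set $E$ of at most $b$ variables outside which all the maps in $\cR$ agree and take no values in $J$.

For example, the set of all admissible forests on $X$ is a $0$-family. The next lemma is the reason for the quadratic function in \eqref{adm}. Its proof uses the uncrossing argument familiar from the theory of submodular functions.

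\begin{lemma}\label{move}
Let $\cP$ be an $(M-c)$-family on a set $J$ of level $j\ge1$, and let $\pi\in\cP$. Then some root $x$ of $J$ has at least $c$ children and has the following property. If $Z$ is any set of $c$ children of $x$, then every forest on $J$ that agrees with $\pi$ outside $Z$ belongs to $\cP$.
\end{lemma}
\begin{proof}
Let $\cR$ be as in the definition of a family, and let $U$ be the set of roots of $J$. Fix $\rho_0\in\cR$. For $S\subseteq X_j$ put
$$\delta(S)=|(\pi\cup\rho_0)^{-1}(S)|-M|S|^2\ge0,$$
and call $S$ \emph{tight} if $\delta(S)<M$. The identity
$$\delta(S)+\delta(S')=\delta(S\cup S')+\delta(S\cap S')+2M\,|S\setminus S'|\,|S'\setminus S|$$
shows that the tight sets form a chain under inclusion. The empty set is tight. Let $S_0$ be the largest tight set not containing $U$, and choose $x\in U\setminus S_0$. Then every tight set containing $x$ contains $U$.

By \eqref{adm}, $x$ has at least $M$ children in $\pi\cup\rho_0$. At most $M-c$ of them come from $\rho_0$, so at least $c$ come from $\pi$.

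Now let $\pi'$ agree with $\pi$ outside $Z$, let $\rho\in\cR$, and let $S$ be as in \eqref{adm}. If $x\notin S$ or $U\subseteq S$, then $(\pi'\cup\rho)^{-1}(S)$ contains $(\pi\cup\rho)^{-1}(S)$, which has at least $M|S|^2$ elements. In the remaining case $S$ is a subset of $X_j$ that is not tight. Since $\pi'\cup\rho$ and $\pi\cup\rho_0$ differ in at most $c+(M-c)=M$ places, we get
$$|(\pi'\cup\rho)^{-1}(S)|\ge M|S|^2+\delta(S)-M\ge M|S|^2.$$
Thus $\pi'\cup\rho$ is admissible, and $\pi'\in\cP$.
\end{proof}

\begin{lemma}\label{slice}
Let $J$ be the disjoint union of sets $J_1,J_2$ whose levels differ by at most one, and suppose that $Z_0=J^\circ\setminus(J_1^\circ\cup J_2^\circ)$ has at most $c$ elements. Let $\cB_2$ be a $b'$-cell on $J_2$.
\begin{enumerate}
\item[(a)] If $\cB_1$ is a $b'$-cell on $J_1$, then $\cB_1*\cB_2$ is a $(2b'+c)$-cell.
\item[(b)] If $\cP$ is a $b$-family on $J$, then the set of forests $\pi_1$ on $J_1$ such that $\pi_1*\cB_2\subseteq\cP$ is either empty or a $(b+b'+c)$-family.
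\end{enumerate}
\end{lemma}
\begin{proof}
The forests in $\pi_1*\pi_2$ are the maps $\pi_1\cup\pi_2\cup\zeta$, where $\zeta$ maps $Z_0$ to the set of roots of $J$. This gives (a). For (b), let $\cP$ be defined by $\cR$ and $E$, and let the forests in $\cB_2$ agree outside $E'$, where $|E'|\le b'$. The set in question is defined by the maps $\rho\cup\pi_2\cup\zeta$, where $\rho\in\cR$, $\pi_2\in\cB_2$ and $\zeta$ is as above. Their domain is $X^\circ\setminus J_1^\circ$. Outside $E\cup E'\cup Z_0$ they all agree and take no values in $J_1$.
\end{proof}

We come to the main step. Recall that the spaces $V(\cP)$ depend on a fixed system $\N=(N_x)_{x\in X}$ of $FH$-invariant normal subgroups.

\begin{proposition}\label{dense}
Let $0\le i\le d$, and let $\cP$ be an $(M-b_i)$-family on a set $J$ of level at least $i$. Let $\phi$ be a functional on $V(\cP)$ with $|\phi|\le q^{2^d-2^i}$. If $\phi$ vanishes on $\Delta_i(\cB)$ for every $b_i$-cell $\cB\subseteq\cP$, then $\phi$ vanishes on $V(\cP)^H$.
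\end{proposition}
\begin{proof}
We use induction on $i$. A single forest is a $0$-cell, so the case $i=0$ follows from parts (b) and (c) of Lemma \ref{sections}. Assume the proposition for some $i<d$, and let $\cP$, $J$ and $\phi$ satisfy the hypotheses for $i+1$. Let $j\ge i+1$ be the level of $J$. Choose $\pi\in\cP$ and $\tau\in\Omega(\pi)$. By Lemma \ref{sections}(b) it is enough to show that $\phi$ vanishes on $V(\tau)^H$.

Since $b_{i+1}\ge c$, Lemma \ref{move} applies and provides a root $x$. Its block in $\tau$ has the form $\hat x=[\sigma,\hat z_1,\dots,\hat z_c]$, where $Z=\{z_1,\dots,z_c\}$ consists of the last $c$ children of $x$. Let $\tau_1,\dots,\tau_l$ be the list formed by $\sigma,\hat z_1,\dots,\hat z_c$ and the blocks of the other roots of $J$. Then $l\ge c+1$ and, in the notation of Lemma \ref{algebra}, $\tau\in\Lambda_I$.

For a nonempty $T\subseteq I$ let $J_T$ be the set of variables occurring in $\Lambda_T$. Its level is $j$ or $j-1$, and in the latter case its roots lie in $Z$. Let $\cB_T$ be the set of forests on $J_T$ that agree with $\pi$ on $J_T^\circ\setminus Z$. If $|T|=1$, then $\Lambda_T\subseteq\Omega(\cB_T)$. If $T$ and $T'$ are disjoint, then $\cB_T*\cB_{T'}\subseteq\cB_{T\cup T'}$. Hence Lemma \ref{star} and induction on $|T|$ give
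\begin{equation}\label{below}
\Lambda_T\preceq\Omega(\cB_T).
\end{equation}
By the choice of $x$ we have $\cB_I\subseteq\cP$. So $\phi$ induces a functional on $V(\Lambda_I)$. Extend it to a functional $\tilde\phi$ on $L=L(\tau_1,\dots,\tau_l)$ that is zero on the other summands. Then $|\tilde\phi|\le|\phi|\le q^{2^d}$.

We will show that $\tilde\phi$ vanishes on $[C_L(H),C_L(H)]$. By Proposition \ref{lie} and Lemma \ref{algebra} it will then vanish on $V(\Lambda_I)^H$, and so $\phi$ will vanish on $V(\tau)^H$. Only products of summands indexed by complementary subsets of $I$ need to be considered. In view of \eqref{below}, it suffices to prove that
\begin{equation}\label{goal}
\phi\big([V(\cB_T)^H,V(\cB_{T'})^H]\big)=0
\end{equation}
for every partition of $I$ into two nonempty sets $T$ and $T'$.

Put $J_1=J_T$ and $J_2=J_{T'}$. Both sets have level at least $i$, and $J^\circ\setminus(J_1^\circ\cup J_2^\circ)\subseteq Z$. Thus Lemma \ref{slice} applies to them in either order. We deal with the two arguments of the commutator one at a time.

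\emph{The first argument.} Let $\pi_1$ be a forest on $J_1$ and $\cB_2$ a $b_i$-cell on $J_2$ such that $\pi_1*\cB_2\subseteq\cP$. We claim that
\begin{equation}\label{half}
\phi\big([V(\pi_1)^H,\Delta_i(\cB_2)]\big)=0.
\end{equation}
Let $\cP_1$ be the set of all forests $\pi'$ on $J_1$ with $\pi'*\cB_2\subseteq\cP$. It contains $\pi_1$. Since $(M-b_{i+1})+b_i+c=M-b_i$, Lemma \ref{slice}(b) shows that $\cP_1$ is an $(M-b_i)$-family. Fix $v\in\Delta_i(\cB_2)$. By Lemma \ref{star} the rule $\phi_1(u)=\phi([u,v])$ defines a functional on $V(\cP_1)$, and by \eqref{supp}
$$|\phi_1|\le q^{2^d-2^{i+1}}q^{2^i}=q^{2^d-2^i}.$$
Let $\cB_1\subseteq\cP_1$ be a $b_i$-cell. By Lemma \ref{slice}(a), $\cB_1*\cB_2$ is a $b_{i+1}$-cell, and it is contained in $\cP$. For $u\in\Delta_i(\cB_1)$ we have $[u,v]\in\Delta_{i+1}(\cB_1*\cB_2)$ by Lemmas \ref{sections} and \ref{star}. The hypothesis on $\phi$ therefore gives $\phi_1(u)=0$. By the induction hypothesis $\phi_1$ vanishes on $V(\cP_1)^H$, and \eqref{half} follows.

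\emph{The second argument.} Fix $\pi_1\in\cB_T$ and $u\in\Delta_0(\pi_1)$. Let $\cP_2$ be the set of all forests $\pi'$ on $J_2$ with $\pi_1*\pi'\subseteq\cP$. It contains $\cB_{T'}$, because $\cB_T*\cB_{T'}\subseteq\cB_I\subseteq\cP$. By Lemma \ref{slice}(b) it is an $(M-b_i)$-family. The rule $\phi_2(v)=\phi([u,v])$ defines a functional on $V(\cP_2)$, and $|\phi_2|\le q|\phi|\le q^{2^d-2^i}$. According to \eqref{half}, $\phi_2$ vanishes on $\Delta_i(\cB_2)$ for every $b_i$-cell $\cB_2\subseteq\cP_2$. By the induction hypothesis it vanishes on $V(\cP_2)^H$, and hence on $V(\cB_{T'})^H$.

As $\pi_1$ and $u$ vary, the images of the vectors $u$ span $V(\cB_T)^H$, by parts (b) and (c) of Lemma \ref{sections}. This proves \eqref{goal}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Both $G$ and $F$ are nilpotent by Thompson's theorem \cite{tho}. Since $F$ is also a Frobenius complement, its centre is cyclic. Hence $F$ has a characteristic subgroup of prime order $n$, and we may replace $F$ by this subgroup. Considering the Sylow subgroups of $G$ separately, we may also assume that $G$ is a nontrivial $p$-group. Then $p\ne n$, and we are in the situation of Section 3.

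Let $Q$ be the subgroup generated by the $F$-conjugates of $C^{(d)}$. Let $\cP$ be the set of all admissible forests on $X$, and put $\Omega=\Omega(\cP)$. We show by induction on $\sum_x|N_x|$ that $\Omega(\N)\le Q$ for every system $\N$ of $FH$-invariant normal subgroups. This is clear if some $N_x$ is trivial. Otherwise $[N_x,G]<N_x$ for every $x$, and so $\Omega^+\le Q$ by induction.

Put $R=\Omega(\N)$ and $V=V(\cP)$, and let $W$ be the span in $V$ of the image of $Q\cap R$. It is an $F$-submodule. Suppose that $W\ne V$. Then there is a functional $\phi$ that vanishes on $W$ and is nonzero on exactly one component $V_a$. We have $|\phi|=1$ and $\Delta_d(\cP)\subseteq W$. Proposition \ref{dense} with $i=d$ shows that $\phi$ vanishes on $C_V(H)$. But $a\ne0$, so $\phi(v)=\phi(\tr v)=0$ for all $v\in V_a$, a contradiction. Thus $W=V$, that is, $R=(Q\cap R)\Omega^+R^p$. Since $\Omega^+\le Q\cap R$ and $R^p\le\Phi(R)$, we conclude that $R\le Q$.

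Finally, take $N_x=G$ for all $x$. Consider a forest on $X$ in which, for every $j\ge1$, each element of $X_j$ has exactly $M|X_j|$ children. It is admissible, because $M|X_j||S|\ge M|S|^2$ for $S\subseteq X_j$. Put $m=M|X_1|+1$. This number depends only on $d$ and $q$, and every variable has fewer than $m$ children. By induction on $j$, the subgroup $\hat x(\N)$ contains $\Gamma_j$ whenever $x\in X_j$. Taking $j=d$ we obtain $\Gamma_d\le\Omega(\N)\le Q$.
\end{proof}

\section{Main results}

It remains to derive Theorems \ref{main1} and \ref{main2} and to construct the groups of Theorem \ref{main3}.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $m=m(d,|H|)$ be as in Theorem \ref{main4}. Since $C_G(H)^{(d)}=1$, we have $\Gamma_d=1$. The factors of the characteristic series $G=\Gamma_0\ge\dots\ge\Gamma_d=1$ are nilpotent of class less than $m$. Hence the derived length of $G$ is at most $k=d\lceil\log_2m\rceil$.
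\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{cover} each term $G^{(i)}$ of the derived series is generated by the $F$-conjugates of $C_{G^{(i)}}(H)$, and so by elements of order dividing $e$. Therefore the exponent of $G^{(i)}/G^{(i+1)}$ divides $e$. By Theorem \ref{main1} there are at most $k$ such factors.
\end{proof}

Examples showing that the nilpotency class cannot be bounded when the kernel is non-cyclic were given in \cite{kms}. To make the exponent unbounded we let $H$ act as a unipotent group.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $l$ be a positive integer and $R=\mathbb F_3[t]/(t^{3^l+1})$. Let $G$ be the group of all matrices in $SL_2(R)$ congruent to the identity modulo $t$. This is a finite 3-group. The group $PSL_2(3)\cong A_4$ acts on $G$ by conjugation. Its Frobenius kernel $F$ is the image of the quaternion group $\langle u,v\rangle$, and the image of $\langle h\rangle$ is a complement $H$, where
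$$u=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad v=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad h=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

A matrix commuting with $h$ has the form $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. If it lies in $G$, then $a^2=1$ and $a+1$ is invertible in $R$, whence $a=1$. Thus $C_G(H)$ is isomorphic with the additive group of $tR$ and is elementary abelian. The matrices $1,u,v,uv$ span the algebra of $2\times2$ matrices over $\mathbb F_3$. So an element of $C_G(F)$ is a scalar matrix, and the same argument shows that it is trivial.

On the other hand, $G$ contains the diagonal matrix with entries $1+t$ and $(1+t)^{-1}$. Its order exceeds $3^l$, since $(1+t)^{3^l}=1+t^{3^l}\ne1$. As in the proof of Theorem \ref{main2}, the factors of the derived series of $G$ have exponent 3. Hence the derived length of $G$ exceeds $l$.
\end{proof}

\end{document}
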